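# Weyl orbits of π-systems for arbitrary generalized Cartan matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbone, Raghavan, Ransingh, Roy and Viswanath counted the Weyl orbits of π-systems of simply-laced overextended type in a simply-laced Kac–Moody algebra. We remove both hypotheses, and we do not assume symmetrizability. For every indefinite type we give a finite counting formula that involves only finite Weyl groups. For arbitrary types we determine exactly when the number of orbits is finite, and we show that it is computable. For overextended and further extended types we give a closed formula. We also prove the conjecture of Raghavan, Roy and Viswanath that Morita's embedding relation is a partial order.

## 1. Introduction

Let $A$ be a generalized Cartan matrix (GCM), identified with its Dynkin diagram on a finite set $I$. Write $\Pi=\{\alpha_i\}$, $Q$, $\Delta$ and $W$ for its simple roots, root lattice, roots and Weyl group, with $\langle\alpha_i^\vee,\alpha_j\rangle=a_{ij}$.

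A **π-system** in $A$ is a finite set $\Sigma=\{\beta_i\}_{i\in M}$ of real roots whose pairwise differences are not roots. It need not be linearly independent. Its **type** is the GCM $B=(\langle\beta_i^\vee,\beta_j\rangle)$. It is **labelled** if the indexing by the vertices of $B$ is part of the data. A labelling defines a linear map
$$\varphi=\varphi_\Sigma:Q(B)\to Q(A),\qquad \alpha_i\mapsto\beta_i .$$
Let $\mathfrak m(B,A)$ be the number of $W$-orbits of unlabelled π-systems of type $B$ in $A$. Morita's relation $B\preceq A$ means that $A$ has a linearly independent π-system of type $B$.

### Previous results

Dynkin [D] treated $A$ of finite type. Classifications are known for affine $A$ [N, FRT, RV] and for $A$ of rank two [HC]. Felikson and Tumarkin [FT] gave an algorithm classifying regular hyperbolic subalgebras of hyperbolic algebras. For general ambient diagrams, the strongest results I know are the following.

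* The main theorem of [CRRRV, Theorem 7.1] assumes that $A$ is symmetric and that $K$ is one of $A_l^{++},D_l^{++},E_l^{++}$. It states that
$$\mathfrak m(K,A)=2\sum_Z\mathfrak m(K^\circ,Z^\circ),\tag{1}$$
where $Z$ runs over the overextended subdiagrams of $A$ and $^\circ$ denotes the finite part. Theorem 4.2 of that paper shows that $\mathfrak m(B,A)=\infty$ if $A$ is symmetrizable, $B$ is affine and $B\preceq A$.
* Caprace [C] proved that a Coxeter group of finite rank has finitely many conjugacy classes of 2-spherical reflection subgroups without affine components. For π-systems, this concerns types with $b_{ij}b_{ji}\le3$ for all $i\ne j$.
* Raghavan, Roy and Viswanath [RRV, §4] proved in 2026 that $\preceq$ is a partial order on symmetrizable GCMs of finite, untwisted affine or hyperbolic type. They conjectured the same for all symmetrizable GCMs.

### New results

**Throughout, $A$ is an arbitrary GCM.** Put
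$$F=\{\lambda\in Q_+\setminus\{0\}:\ \operatorname{supp}\lambda\text{ is connected and }\langle\alpha_i^\vee,\lambda\rangle\le0\text{ for all }i\},$$
$$J(\lambda)=\{j\in\operatorname{supp}\lambda:\langle\alpha_j^\vee,\lambda\rangle=0\}.$$
For each connected indefinite $Z\subseteq I$, fix a positive integer vector $y^Z$ with $A_Z^{T}y^Z<0$. Let $h(A)$ be the largest entry of these vectors, or $0$ if there is no such $Z$.

**Theorem A.** *Let $B$ be indecomposable and indefinite. Fix an $\operatorname{Aut}(B)$-invariant positive integer vector $c$ with $Bc<0$, and put $N=-\sum_i(Bc)_i$. Let $P_\lambda$ be the set of π-systems of type $B$ that consist of positive roots and satisfy $\sum c_i\beta_i=\lambda$. Then*
$$\mathfrak m(B,A)=2\sum_{\lambda}\big|P_\lambda/W_{J(\lambda)}\big|,\tag{2}$$
*where $\lambda$ runs over the elements of $F$ with indefinite support and $\operatorname{ht}\lambda\le h(A)N$. The sum, the sets $P_\lambda$ and the groups $W_{J(\lambda)}$ are all finite.*

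Now let $B$ be arbitrary, and let $\delta_1,\dots,\delta_s$ be the null roots of its affine components. For a labelled system, each $\varphi(\delta_a)$ is zero or an imaginary root (Lemma 1). Write $\varphi(\delta_a)=k_a\eta_a$ with $k_a\in\mathbb Z$ and $\eta_a\in Q_+$ primitive. The **level** $k=(k_1,\dots,k_s)$ is $W$-invariant. Linear relations among the $\beta_i$ lie in $\ker B$, so $k_a\neq0$ exactly when the $a$-th affine component is linearly independent.

**Theorem B.** *Let $A$ and $B$ be arbitrary GCMs.*

1. *For each $k\in\mathbb Z^s$, the number $\mathfrak m(B,A;k)$ of orbits of labelled π-systems of type $B$ and level $k$ is finite. There is an algorithm that lists one system from each orbit.*
2. *The number $\mathfrak m(B,A;k)$ depends on $k$ only through $k\bmod 6$ and the set $\{a:k_a=0\}$.*
3. *We have $\mathfrak m(B,A)=\infty$ if and only if some π-system of type $B$ in $A$ has a linearly independent affine component.*
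4. *The number $\mathfrak m(B,A)$ is computable, and the relation $B\preceq A$ is decidable.*

To generalize (1) in closed form, let $Y$ be affine, with null root $\delta_Y$ and null coroot $\delta_Y^\vee$. Call a vertex $q$ **special** if it has coefficient $1$ in both. Such a vertex exists unless $Y=A_{2l}^{(2)}$, and it is unique up to automorphism. Put $Y^\circ=Y\setminus\{q\}$ and $\theta_Y=\delta_Y-\alpha_q$.

Let $Y^{+n}$ be obtained by attaching a tail $q-p_1-\dots-p_n$ of simple edges, meaning edges with $a_{ij}=a_{ji}=-1$. Thus $n=1$ gives the overextended diagrams and $n=2$ the very extended ones, including the non-simply-laced and twisted cases.

Let $H$ and $Y$ be affine diagrams with special vertices. For a π-system $\Gamma$ of type $H^\circ$ in $Y^\circ$, put $\theta_\Gamma=\varphi_\Gamma(\theta_H)$. Let $\nu_n(H,Y)$ be the number of $W(Y^\circ)$-orbits of data $(\Gamma;\gamma_2,\dots,\gamma_n)$, with $\gamma_j\in\Delta(Y^\circ)$, such that:

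* **(i)** $\theta_\Gamma,\gamma_2,\dots,\gamma_n$ have the same length as $\theta_Y$;
* **(ii)** $\gamma_2,\dots,\gamma_n$ are orthogonal to $\Gamma$ and, in this order, have the Cartan matrix of type $A_{n-1}$;
* **(iii)** no difference of two members of $\Gamma\cup\{\gamma_2,\dots,\gamma_n\}$ is a root, except that for twisted $Y$ no condition is imposed on $\pm(\gamma_2-\gamma_j)$.

These numbers involve only the finite root system of $Y^\circ$. For $n=1$ there are no $\gamma_j$, and $\nu_1$ is Dynkin's count with a prescribed root length.

**Theorem C.** *For every GCM $A$,*
$$\mathfrak m(H^{+1},A)=2\sum_{Y^{+1}\subseteq A}\nu_1(H,Y),$$
$$\mathfrak m(H^{+n},A)=2\sum_{Y^{+n}\subseteq A}\nu_1(H,Y)+2\sum_{Y^{+1}\subseteq A}\nu_n(H,Y)\qquad(n\ge2).$$
*The sums run over all subdiagrams of $A$ of the indicated form.*

Formula (1) is the case where $n=1$ and both $A$ and $H$ are symmetric.

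**Theorem D.** *The relation $\preceq$ is a partial order on the isomorphism classes of all GCMs. Moreover, if $A$ is indecomposable and indefinite, every linearly independent π-system of type $A$ in $A$ is $W$-conjugate to $\Pi$ or $-\Pi$.*

The method of [CRRRV] moves the null root of an affine subsystem into $F$. Our main step is to move the vector $\sum c_i\beta_i$ there instead. This vector pairs strictly negatively with every $\beta_i^\vee$, which bounds the whole system at once.

## 2. Preliminaries

For $Z\subseteq I$, let $Z^\perp$ be the set of vertices neither in $Z$ nor adjacent to it. We use the following facts from [K].

**(K1)** (Theorem 4.3.) An indecomposable $A$ is finite, affine or indefinite according as $Au>0$, $Au=0$ or $Au<0$ for some $u>0$. Its transpose has the same type. In finite type, $Av\ge0$ implies $v\ge0$. In affine type, $Av\ge0$ implies $Av=0$, and $\ker A$ is a line. In indefinite type, $v\ge0$ and $Av\ge0$ imply $v=0$.

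In particular the vectors $y^Z$ and $c$ exist. To make $c$ invariant, sum over $\operatorname{Aut}(B)$.

**(K2)** (§1.6, §§5.1–5.5.) Roots have connected support, and the roots supported in $Z$ are the roots of $A_Z$. A real root and its coroot have the same sign and support. A root $\alpha$ is imaginary if and only if $2\alpha$ is a root. The set of positive imaginary roots is $WF$. Consequently, height reduction by simple reflections decides whether a given vector is a real root, an imaginary root or neither.

**(K3)** (Proposition 3.12.) Suppose $\langle\alpha_j^\vee,x\rangle\le0$ for all $j\in S$. Then $x$ is the only element of $W_Sx$ with this property. Its stabilizer in $W_S$ is generated by the simple reflections of $W_S$ that fix it.

**(K4)** (Proposition 3.12.) The closed fundamental chamber $C$ is a strict fundamental domain for the Tits cone $WC$, which is convex. At each point of $WC$, only finitely many positive roots are negative. The interior of $WC$ consists of its points with finite stabilizer.

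**(K5)** (§§6.1–6.5.) Let $Y$ be affine and $\delta=\delta_Y$. The invariant form on $Q(Y)_{\mathbb R}$ is positive semidefinite with radical $\mathbb R\delta$. The imaginary roots are the nonzero integer multiples of $\delta$. The set of real roots is finite modulo $\mathbb Z\delta$ and is invariant under adding $6\delta$. A finite-index subgroup of $W_Y$ acts by the translations $x\mapsto x-(x|v)\delta$, where $v$ runs over an explicit full lattice in $Q(Y)_{\mathbb R}/\mathbb R\delta$.

If $Y\ne A_{2l}^{(2)}$ has twist number $r$, its real roots are
$$\gamma+j\delta\qquad(\gamma\in\Delta(Y^\circ),\ j\in\mathbb Z,\ \text{with } r\mid j\text{ if }\gamma\text{ is long}).\tag{3}$$
If $r=1$, then $\theta_Y$ is the highest root of $Y^\circ$. If $r>1$, then $Y^\circ$ has two root lengths and $\theta_Y$ is its highest short root.

The first lemma is known in the symmetrizable case; see [N] and [CRRRV, §2].

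**Lemma 1.** *Let $\Sigma$ be a labelled π-system of type $B$ in $A$.*

*(a) The map $\varphi$ sends real roots to real roots, and imaginary roots to imaginary roots or $0$.*

*(b) It sends each π-system in $B$ to a π-system of the same type in $A$.*

*Proof.* Let $\mathfrak s$ be the Lie algebra on generators $e_i,f_i,h_i$ with the Chevalley–Serre relations of $B$. It is $Q(B)$-graded and maps onto $\mathfrak g'(B)$. Its nonzero degrees are exactly the elements of $\Delta(B)$ [K, §5.12].

Choose $E_i\in\mathfrak g(A)_{\beta_i}$ and $F_i\in\mathfrak g(A)_{-\beta_i}$ with $[E_i,F_i]=\beta_i^\vee$. Then $[E_i,F_j]=0$ for $i\ne j$, and the Serre relations follow from $\mathfrak{sl}_2$-theory. This gives a homomorphism $\rho:\mathfrak s\to\mathfrak g(A)$.

For $\alpha\in\Delta_+(B)$, take $x\in\mathfrak s_\alpha$ with nonzero image in $\mathfrak g'(B)$. By [K, Lemma 1.5], some iterated bracket of $x$ with the $f_i$ is a nonzero multiple of some $e_j$. Hence $\rho(x)\ne0$. Negative roots are treated in the same way. Thus $\varphi(\Delta(B))\subseteq\Delta(A)\cup\{0\}$. Applying this to $\alpha$ and $2\alpha$ proves the claim about imaginary roots.

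We have $\varphi s_i=s_{\beta_i}\varphi$, and likewise for the map $\varphi^\vee:\alpha_i^\vee\mapsto\beta_i^\vee$. So real roots go to real roots, and Cartan integers are preserved.

For (b), let $\alpha\neq\gamma$ be real roots of $B$ whose difference is not a root. Then $[\mathfrak s_\alpha,\mathfrak s_{-\gamma}]=0$. Real root spaces of $\mathfrak g(A)$ are one-dimensional, so $[\mathfrak g_{\varphi\alpha},\mathfrak g_{-\varphi\gamma}]=0$. Also $\langle\alpha^\vee,-\gamma\rangle\ge0$, so by $\mathfrak{sl}_2$-theory this bracket is all of $\mathfrak g_{\varphi\alpha-\varphi\gamma}$. Hence $\varphi\alpha-\varphi\gamma$ is neither a root nor zero. ∎

**Lemma 2.** *Let $\lambda\in F$, $Z=\operatorname{supp}\lambda$ and $J=J(\lambda)$.*

*(a) Either $Z$ is affine, $J=Z$ and $\lambda$ is a multiple of $\delta_Z$; or $Z$ is indefinite, $J\ne Z$ and $W_J$ is finite.*

*(b) The stabilizer of $\lambda$ is $W_J\times W_{Z^\perp}$.*

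*(c) Let $\beta$ be a real root. If $\langle\beta^\vee,\lambda\rangle<0$, then $\beta$ is positive. If $\langle\beta^\vee,\lambda\rangle=0$, then $\beta$ is supported in $J$ or in $Z^\perp$.*

*Proof.* We have $A_Z\lambda\le0$. By (K1), $Z$ is not of finite type, the affine case is as stated, and $J\ne Z$ in the indefinite case. In that case let $L$ be a component of $J$. For $j\in L$,
$$(A_L\lambda_L)_j=-\sum_{i\in Z\setminus L}a_{ji}\lambda_i\ge0 .$$
Since $Z$ is connected, one of these inequalities is strict. By (K1), $L$ is of finite type. This proves (a).

The vertices $i$ with $\langle\alpha_i^\vee,\lambda\rangle=0$ are exactly those of $J\cup Z^\perp$. Now (b) follows from (K3), and (c) from (K2). ∎

The next lemma follows the argument of [CRRRV, Theorem 4.2].

**Lemma 3.** *Let $\Sigma$ have affine type $H$ and level $k\ne0$. Then $\varphi(\delta_H)$ is conjugate to $k\delta_Y$ for a unique affine subdiagram $Y$. If $\varphi(\delta_H)=k\delta_Y$, then $\Sigma$ is supported in $Y$.*

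*Proof.* Conjugate $\Sigma$ so that $\pm\varphi(\delta_H)=\lambda\in F$. This $\lambda$ is unique by (K3). By Lemma 2(c) and the connectedness of $H$, all of $\Sigma$ is supported in $J$, or all of it in $Z^\perp$. Since $\lambda$ lies in the span of $\Sigma$, the first case holds and $J=Z$. Now apply Lemma 2(a). ∎

## 3. Proof of Theorem A

Put $\lambda(\Sigma)=\sum c_i\beta_i$. This does not depend on the labelling, and
$$\langle\beta_i^\vee,\lambda(\Sigma)\rangle=(Bc)_i<0\quad\text{for all }i.\tag{4}$$
By (K2), $\sum c_i\alpha_i$ is an imaginary root of $B$. Its image $\lambda(\Sigma)$ is nonzero by (4), so it is an imaginary root of $A$. Its sign is $W$-invariant and is reversed by $\Sigma\mapsto-\Sigma$. We therefore count the orbits of positive sign and double the result.

Each such orbit determines a unique $\lambda\in F$ conjugate to $\lambda(\Sigma)$. Suppose $\lambda(\Sigma)=\lambda$, and let $Z=\operatorname{supp}\lambda$. By (4) and Lemma 2(c), every $\beta_i$ is positive. Hence $\Sigma\in P_\lambda$ and $Z=\bigcup_i\operatorname{supp}\beta_i$. By (4) again, $J(\lambda)\ne Z$. So $Z$ is indefinite and $W_{J(\lambda)}$ is finite.

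For $j\in Z$ put $u_j=-\langle\alpha_j^\vee,\lambda\rangle\ge0$. Every $\alpha_j^\vee$ with $j\in Z$ has coefficient at least $1$ in $\sum_i\beta_i^\vee$. Therefore
$$\sum_{j\in Z}u_j\le-\Big\langle\sum_i\beta_i^\vee,\lambda\Big\rangle=N .$$
With $y=y^Z$, every entry of $-A_Z^Ty$ is at least $1$. Hence
$$\operatorname{ht}\lambda\le-y^TA_Z\lambda=\sum_{j\in Z}y_ju_j\le h(A)N .$$

Thus only finitely many $\lambda$ occur. Each $P_\lambda$ is finite, because the roots involved are positive of height at most $\operatorname{ht}\lambda$.

Finally, two members of $P_\lambda$ are $W$-conjugate exactly when they are conjugate under the stabilizer $W_{J(\lambda)}\times W_{Z^\perp}$ of $\lambda$. The second factor fixes every root supported in $Z$. This proves (2). ∎

## 4. Proof of Theorem B

In this section systems are labelled unless stated otherwise. We first prove two cases of part 1.

**Lemma 4.** *Part 1 holds when $A$ is affine.*

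*Proof.* Write $Q=\bar Q\oplus\mathbb Z\delta$ and $\beta_i=\bar\beta_i+n_i\delta$. By (K5) there are finitely many possible tuples $(\bar\beta_i)$. Fix one with Cartan matrix $B$.

The form is positive definite on $\bar Q$. The Gram matrix of the $\bar\beta_i$ is $DB$ for a positive diagonal matrix $D$. So $B$ has only finite and affine components, and the space of linear relations among the $\bar\beta_i$ is $\ker B=\bigoplus_a\mathbb R\delta_a$.

The level condition reads $\sum_i(\delta_a)_in_i=k_a$ for all $a$. Its set $L$ of integer solutions is empty or is a coset of
$$L_0=\mathbb Z^M\cap(\ker B)^\perp ,$$
where the orthogonal complement is taken for the dot product.

Translation by $v$ subtracts $((\bar\beta_i|v))_i$ from $(n_i)_i$. Over $\mathbb R$, the map $v\mapsto((\bar\beta_i|v))_i$ has image $(\ker B)^\perp$. So the translation lattice maps onto a finite-index sublattice $L_1\subseteq L_0$.

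Compute representatives of $L/L_1$ and keep those that give π-systems. Doing this for every tuple $(\bar\beta_i)$ gives a finite list that meets every orbit. The translations have finite index in $W$, so conjugacy of two members of the list is decided by finitely many linear systems over $\mathbb Z$. We can therefore remove duplicates. ∎

**Lemma 5.** *Part 1 holds when $B$ has no indefinite component and $k=0$.*

*Proof.* Here $\varphi(\Delta^{\rm re}(B))$ is a finite set of real roots, stable under its own reflections. A group generated by a finite conjugation-invariant set of elements of finite order is finite (Dietzmann's lemma). So the $s_{\beta_i}$ generate a finite group.

By averaging, this group fixes an interior point of the Tits cone. After conjugation the point lies in $C$. Then $\Sigma$ is supported in a subset $L\subseteq I$ with $W_L$ finite.

Let $V$ be the finite set of systems of type $B$ that are supported in some such $L$. Make $V$ a graph by joining $\Sigma$ to $u\Sigma$ whenever $\Sigma$ is supported in $L$, the group $W_L$ is finite and $u\in W_L$. This graph is computable. It suffices to show that conjugate members $\Sigma$ and $w^{-1}\Sigma$ of $V$ lie in the same component.

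Choose $x,x'\in C$ with finite stabilizers, annihilated by $\Sigma$ and $w^{-1}\Sigma$ respectively. The segment $[x,wx']$ lies in the interior of the Tits cone and is annihilated by $\Sigma$. By (K4), only finitely many roots change sign on it. So it has a subdivision $x=x_0,\dots,x_r=wx'$ with each $[x_{t-1},x_t]$ contained in a chamber $w_tC$. Put $w_0=1$ and $w_{r+1}=w$.

For $0\le t\le r$ we have $w_t^{-1}x_t=w_{t+1}^{-1}x_t\in C$. This point has a finite stabilizer $W_{L_t}$, which contains $w_{t+1}^{-1}w_t$. The system $w_t^{-1}\Sigma$ annihilates the point, so it is supported in $L_t$. Hence $w_t^{-1}\Sigma$ and $w_{t+1}^{-1}\Sigma$ are joined in $V$. ∎

**Proof of part 1.** We use induction on the size of $B$. By Lemma 5, we may assume that $B$ has a component $B_*$ that is indefinite, or affine with $k_a\ne0$. Define $\lambda(\Sigma)$ from this component: as in §3 in the first case, and as $\varphi(\delta_a)$ in the second.

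Each orbit determines a unique $\lambda\in\pm F$ conjugate to $\lambda(\Sigma)$. By §3 or Lemma 3, this $\lambda$ lies in a computable finite set. Fix it, and let $Z$ and $J$ be as in Lemma 2. We must list the $W_J\times W_{Z^\perp}$-orbits of systems with $\lambda(\Sigma)=\lambda$.

In such a system, the component of type $B_*$ is supported in $Z$. By Lemma 2(c), every other component is supported in $J$ or in $Z^\perp$. So $\Sigma=\Sigma'\sqcup\Sigma''$, with $\Sigma'$ in $Z$ and $\Sigma''$ in $Z^\perp$. Conversely, the union of a π-system in $Z$ and one in $Z^\perp$ is a π-system, because roots have connected support.

There are finitely many ways to distribute the components between $\Sigma'$ and $\Sigma''$. For each way, the orbit set is the product of the set of $W_J$-orbits of the $\Sigma'$ and the set of $W_{Z^\perp}$-orbits of the $\Sigma''$.

The second factor is handled by induction. If $Z$ is affine, the first is handled by Lemma 4. If $Z$ is indefinite, each root of $\Sigma'$ either lies in the finite root system of $J$ or has height at most $|\operatorname{ht}\lambda|$ in absolute value. The first factor is then the orbit set of a finite group on a computable finite set.

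**Proof of part 2.** Suppose that $k_a$ and $k_a+6t$ are both nonzero. Fix a vertex $i$ with coefficient $1$ in $\delta_a$; every affine diagram has one. Let $\tau_t$ be the operation that replaces $\beta_i$ by $\beta_i+6t\eta_a$. It commutes with $W$.

To check that $\tau_t\Sigma$ is a π-system of type $B$, we may assume by Lemma 3 that $\eta_a=\delta_Y$. Then $\beta_i$ is supported in $Y$, and every $\beta_j$ is supported in $Y$ or in $Y^\perp$. By (K5), the new vector is a real root and the Cartan integers are unchanged.

Let $j\neq i$. If $\beta_j$ is supported in $Y$, then $\beta_i-\beta_j$ has positive norm and is not a root. By (K5), it remains a non-root after adding $6t\delta_Y$. If $\beta_j$ is supported in $Y^\perp$, the new difference has disconnected support.

The operation $\tau_t$ changes $k_a$ to $k_a+6t$. It preserves $\eta_a$ and the other coordinates of the level, and its inverse is $\tau_{-t}$. This proves part 2. The operation also preserves the span of $\Sigma$, since $\eta_a$ lies in both spans. Hence it preserves linear independence.

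**Proof of parts 3 and 4.** Each unlabelled system has finitely many labellings. If a nonzero level occurs, then infinitely many levels occur by part 2, and $\mathfrak m(B,A)=\infty$. Otherwise $\mathfrak m(B,A)\le\mathfrak m(B,A;0)<\infty$. This proves part 3.

To decide which case holds, compute the lists of part 1 for all $k\in\{0,\dots,6\}^s$. In the finite case, $\mathfrak m(B,A)$ is the number of $\operatorname{Aut}(B)$-orbits on the set of $W$-orbits of level $0$. This action is computable: given a relabelled system, enumerate $W$ until some element moves it into the list.

Finally, $B\preceq A$ if and only if the list for some $k\in\{1,\dots,6\}^s$ contains a linearly independent system. ∎

## 5. Proof of Theorem C

The following lemma is a version of [CRRRV, Lemma 6.3] that needs no invariant form. Its finite-type antecedent is due to Oshima [O].

**Lemma 6.** *Let $\beta$ be a real root such that $\alpha_p$ has coefficient $1$ in $\beta$ and $\alpha_p^\vee$ has coefficient $1$ in $\beta^\vee$. Put $S=\operatorname{supp}\beta\setminus\{p\}$. Then $\beta\in W_S\alpha_p$.*

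*Proof.* The group $W_S$ preserves both coefficients, so $W_S\beta$ consists of positive roots. Replace $\beta$ by an element $\alpha_p+\sum_{j\in S}b_j\alpha_j$ of minimal height in this orbit. Then $\langle\alpha_j^\vee,\beta\rangle\le0$ for all $j\in S$, and so
$$2=\langle\beta^\vee,\beta\rangle\le\langle\alpha_p^\vee,\beta\rangle=2+\sum_{j\in S}a_{pj}b_j .$$
Hence no neighbour of $p$ lies in the support of $\beta$. Since the support is connected, $\beta=\alpha_p$. ∎

**Lemma 7.** *Let $\Gamma$ be a π-system of type $H^\circ$ in $Y^\circ$ such that $\theta_\Gamma$ has the length of $\theta_Y$. Then $\Gamma\cup\{\delta_Y-\theta_\Gamma\}$ is a π-system of type $H$ in $Y$.*

*Proof.* By (3), $\delta_Y-\theta_\Gamma$ is a real root. The Cartan matrix is $H$, because $\varphi_\Gamma$ is a similarity onto its image and $\delta_Y$ lies in the radical.

Suppose that $\delta_Y-\theta_\Gamma-\gamma$ is a root for some $\gamma=\varphi_\Gamma(\alpha_i)$. By (3), $\theta_\Gamma+\gamma$ is a root. By Lemma 1(b), applied to $\{\theta_H,-\alpha_i\}$, so is $\theta_H+\alpha_i$. Thus $H$ is twisted and $\theta_H+\alpha_i$ is longer than $\theta_H$. Then $\theta_\Gamma+\gamma$ is longer than $\theta_Y$, so $Y$ is twisted and $\theta_\Gamma+\gamma$ is long. Now (3) shows that $\delta_Y-\theta_\Gamma-\gamma$ is not a root, a contradiction. ∎

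**The tail is intrinsic.** An *arm* of a diagram is a maximal path that starts at a leaf and all of whose vertices have at most two neighbours and only simple edges. By the affine tables, either $H$ has no arm (types $A_l^{(1)},C_l^{(1)},D_{l+1}^{(2)}$), or its special vertex is the leaf of a longest arm. In both cases $p_n$ is the leaf of the unique longest arm of $H^{+n}$. So the diagram and the integer $n$ determine $H$, its special vertex and the tail.

Consequently, a π-system of type $H^{+n}$ decomposes canonically as
$$\Sigma=\Gamma\cup\{\beta_0\}\cup\{\beta_1,\dots,\beta_n\}.$$
Here $\Gamma$ has type $H^\circ$, the root $\beta_0$ corresponds to the special vertex, and $\beta_1,\dots,\beta_n$ correspond to the tail.

**Step 1: the affine part.** Since $\langle\beta_1^\vee,\varphi(\delta_H)\rangle=-1$, the system $\Gamma\cup\{\beta_0\}$ has level $\pm1$. Negation exchanges the two signs and accounts for the factor $2$. Assume the level is $1$.

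By Lemma 3, we may take $\varphi(\delta_H)=\delta_Y$ for an affine subdiagram $Y$ determined by the orbit. Then $\Gamma\cup\{\beta_0\}$ is supported in $Y$. The remaining freedom is conjugation by $W_Y\times W_{Y^\perp}$.

Identify the coroots of $Y$ with the vectors $2\beta/(\beta|\beta)$, and do the same for $H$ using the pulled-back form. Then $\varphi^\vee$ becomes $\varphi$, and each null coroot becomes a positive multiple of the null root. So $\varphi^\vee(\delta_H^\vee)=t\delta_Y^\vee$ with $t>0$. The number $t$ is an integer because $\delta_Y^\vee$ is primitive. Since $\langle\varphi^\vee(\delta_H^\vee),\beta_1\rangle=-1$, we get $t=1$. Thus
$$\langle\beta_1^\vee,\delta_Y\rangle=\langle\delta_Y^\vee,\beta_1\rangle=-1 .\tag{5}$$

**Step 2: the first tail root.** By (5), $\beta_1$ is positive. Each vertex of its support outside $Y\cup Y^\perp$ contributes a negative integer to both pairings in (5). The other vertices contribute zero. Hence there is exactly one such vertex $p_1$, it has coefficient $1$ in both $\beta_1$ and $\beta_1^\vee$, and
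$$\langle\alpha_{p_1}^\vee,\delta_Y\rangle=\langle\delta_Y^\vee,\alpha_{p_1}\rangle=-1 .$$
The last equations say that $p_1$ is joined to $Y$ by exactly one edge, which is simple and ends at a special vertex $q$. So $Z_1=Y\cup\{p_1\}$ has the form $Y^{+1}$.

The vertex $p_1$ is unchanged when $\Sigma$ is conjugated by $W_Y\times W_{Y^\perp}$. By Lemma 6 we may take $\beta_1=\alpha_{p_1}$. By (K3), the remaining freedom is $W_{Y^\circ}\times W_{Z_1^\perp}$.

Let $\beta$ be a real root of $Y$ with $\alpha_q$-coefficient $b$. Then
$$\langle\alpha_{p_1}^\vee,\beta\rangle=-b,\qquad\langle\beta^\vee,\alpha_{p_1}\rangle=-b\,\frac{(\theta_Y|\theta_Y)}{(\beta|\beta)} .\tag{6}$$
Hence $\Gamma\subseteq\Delta(Y^\circ)$, and $\beta_0=\delta_Y-\theta_\Gamma$ has the length of $\theta_Y$.

Conversely, every $\Gamma$ satisfying (i) gives a π-system of type $H^{+1}$. This follows from Lemma 7, from (6), and from the following observation:

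($*$) If $\beta$ is a positive root of $Y$ or any root of $Y^\circ$, then $\alpha_{p_1}-\beta$ is not a root, because it has mixed signs or disconnected support.

Since $W_{Z_1^\perp}$ acts trivially on these systems, the formula for $n=1$ follows.

Now let $n\ge2$. The roots $\beta_2,\dots,\beta_n$ form a connected chain, and their coroots annihilate $\delta_Y$. By Lemma 2(c), they are all supported in $Y^\perp$ or all supported in $Y$. The remaining freedom preserves these two cases.

**Step 3: the chain lies in $Y^\perp$.** Put $Z_0=Y$. Suppose inductively that, for some $j<n$:

* $\beta_i=\alpha_{p_i}$ for $1\le i\le j$, and $Z_j=Y\cup\{p_1,\dots,p_j\}$ has the form $Y^{+j}$;
* $\beta_{j+1},\dots,\beta_n$ are supported in $Z_{j-1}^\perp$;
* the remaining freedom is $W_{Y^\circ}\times W_{Z_j^\perp}$.

Both Cartan integers between $\beta_{j+1}$ and $\alpha_{p_j}$ equal $-1$. As in Step 2, the support of $\beta_{j+1}$ contains exactly one neighbour $p_{j+1}$ of $p_j$. The edge between them is simple, and $p_{j+1}$ has coefficient $1$ in both $\beta_{j+1}$ and its coroot. The rest of the support lies in $Z_j^\perp$.

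The remaining freedom does not change $p_{j+1}$. By Lemma 6, an element of $W_{Z_j^\perp}$ moves $\beta_{j+1}$ to $\alpha_{p_{j+1}}$. The stabilizer of this root in $W_{Z_j^\perp}$ is $W_{Z_{j+1}^\perp}$. The later roots are orthogonal to $\alpha_{p_j}$, so they are supported in $Z_j^\perp$. This completes the induction.

We arrive at $\Sigma=\Gamma\cup\{\delta_Y-\theta_\Gamma,\alpha_{p_1},\dots,\alpha_{p_n}\}$. The subdiagram $Y^{+n}$ is determined by the orbit, and $\Gamma$ is determined up to $W_{Y^\circ}$. Every such set is a π-system of type $H^{+n}$, by Step 2 and the connectedness of supports. This gives the first sum.

**Step 4: the chain lies in $Y$.** By (3) and (6), we have $\beta_2=\delta_Y+\gamma_2$ and $\beta_j=\gamma_j$ for $j\ge3$, with all $\gamma_j\in\Delta(Y^\circ)$. The Cartan matrix is $H^{+n}$ exactly when (i) and (ii) hold. Given these conditions, we show that $\Sigma$ is a π-system exactly when (iii) holds.

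Suppose $\Sigma$ is a π-system. If $Y$ is untwisted, (iii) follows directly from (3). If $Y$ is twisted, we need only show that $\gamma_2-\gamma$ is not a root for $\gamma\in\Gamma$. If $\gamma$ is long, this difference is too long to be a root. If $\gamma$ is short, it is conjugate to $-\theta_\Gamma$ under the reflection group of $\Gamma$, which fixes $\gamma_2$. Then $\gamma_2-\gamma$ is conjugate to the non-root $\gamma_2+\theta_\Gamma=\beta_2-\beta_0$.

Conversely, assume (iii). Each $\Gamma\cup\{\gamma_j\}$ is a π-system, so $\theta_\Gamma+\gamma_j$ is not a root, by Lemma 1(b). Together with (3), this shows that $\beta_j-\beta_0$ is not a root for $j\ge2$. For twisted $Y$ and $j\ge3$, the vector $\gamma_2-\gamma_j$ is longer than $\theta_Y$, so $\beta_2-\beta_j$ is not a root by (3). All other differences are covered by (iii), (3), Lemma 7 and ($*$).

The group $W_{Z_1^\perp}$ acts trivially on these systems. So each subdiagram $Y^{+1}$ contributes $\nu_n(H,Y)$ orbits, which gives the second sum. ∎

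**Corollary.** *Let $A$ be any GCM.*

1. *The number $\mathfrak m(A_1^{++},A)$ is twice the number of subdiagrams $Y^{+1}$ of $A$.*
2. *For $l\ge10$, the number $\mathfrak m(E_l,A)$ is twice the number of subdiagrams of $A$ of type $E_l$.*
3. *For the very extended diagram $A_1^{+++}$, we have $\mathfrak m(A_1^{+++},E_{10})=2$ and $\mathfrak m(A_1^{+++},E_{11})=4$.*

*Proof.* For part 1, the roots of a given length in $Y^\circ$ form a single orbit.

For part 2, take $H=E_8^{(1)}$. The only irreducible finite root system containing $E_8$ is $E_8$ itself. There $\nu_1=1$, and $\nu_n=0$ for $n\ge2$ by rank.

For part 3, the only affine subdiagram of $E_{10}$ or $E_{11}$ is $E_8^{(1)}$. The group $W(E_8)$ is transitive on roots and on ordered pairs of orthogonal roots, so $\nu_1=\nu_2=1$. ∎

Thus the uniqueness up to sign of $A_1^{++}$ in $E_{10}$, proved in [CRRRV], does not carry over to $A_1^{+++}$ in $E_{11}$.

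## 6. Proof of Theorem D

We deduce rigidity from finiteness, as Caprace [C] does for the co-Hopf property of 2-spherical Coxeter groups.

**A surjectivity criterion.** Let $\Sigma$ be a linearly independent π-system in $A$ of indecomposable indefinite type $B$. Suppose that $\varphi(\Delta(B))=\Delta(A)$. We claim that $\Sigma$ is conjugate to $\pm\Pi$.

By §3, we may replace $\Sigma$ by some $\pm w\Sigma$ that consists of positive roots. Each simple root of $A$ is then a nonnegative integer combination of the $\beta_i$, so it equals one of them. Linear independence gives $\Sigma=\Pi$.

**Self-embeddings.** Let $A$ be indecomposable and indefinite. Let $\chi:Q\to Q$ be the map of a linearly independent π-system of type $A$ in $A$. By Lemma 1, $(\chi^j\alpha_i)_{i\in I}$ is a labelled π-system of type $A$ for every $j\ge0$.

These systems lie in finitely many orbits by Theorem A. So $\chi^a=w\chi^b$ for some $a>b$ and $w\in W$. Since $\chi$ is invertible over $\mathbb Q$, we get $\chi^{a-b}=w$. Therefore
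$$\Delta=\chi^{a-b}(\Delta)\subseteq\chi(\Delta)\subseteq\Delta .$$
Thus $\chi(\Delta)=\Delta$, and the criterion proves the second assertion of Theorem D.

**Antisymmetry for indecomposable matrices.** The relation $\preceq$ is reflexive, and it is transitive by Lemma 1. Suppose that $A\preceq B\preceq A$, with both matrices indecomposable. Let $\varphi:Q(B)\to Q(A)$ and $\psi:Q(A)\to Q(B)$ be the associated injections.

The two matrices have the same size. If one has finitely many roots, so does the other. If one is indefinite, then by Theorem A the other has an indefinite subdiagram, and so is indefinite. This leaves three cases.

*Both are finite.* Counting roots shows that $\varphi$ is an isomorphism of root systems. Hence $A\cong B$.

*Both are indefinite.* The self-embedding $\varphi\psi$ maps $\Delta(A)$ onto itself. Hence $\varphi(\Delta(B))=\Delta(A)$, and the criterion gives $A\cong B$.

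*Both are affine.* The maps $\varphi$ and $\psi$ preserve the invariant forms up to positive scalars. Let $\bar\Delta$ denote the finite set of real roots modulo $\mathbb R\delta$. The two maps induce injections between $\bar\Delta(A)$ and $\bar\Delta(B)$ in both directions, so these finite root systems are isomorphic.

The system $\bar\Delta(Y)$ is $BC_l$ for $Y=A_{2l}^{(2)}$, and is $\Delta(Y^\circ)$ otherwise. By the affine tables, it determines $Y$ among untwisted diagrams, and also among twisted diagrams. So if $A\not\cong B$, we may assume that $A$ is untwisted and that $B$ is twisted and not of type $A_{2l}^{(2)}$.

Let $q$ be a special vertex of $B$. Since $\theta_B$ is not the highest root of $B^\circ$, some $\theta_B+\alpha_i$ with $i\in B^\circ$ is a root. So $\alpha_q-\alpha_i=\delta_B-(\theta_B+\alpha_i)$ projects into $\bar\Delta(B)$. Then $\varphi(\alpha_q)-\varphi(\alpha_i)\in Q(A)$ projects into $\bar\Delta(A)$. As $A$ is untwisted, (3) shows that this difference is a root. This contradicts the π-system condition.

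**Antisymmetry in general.** Let $A\preceq B\preceq A$ be arbitrary. Again the sizes agree, so $\varphi$ and $\psi$ are invertible over $\mathbb Q$.

The map $\varphi$ sends each component of $B$ into a single component of $A$. By surjectivity over $\mathbb Q$, every component of $A$ is reached. The same holds for $\psi$. So the maps $f$ and $g$ that $\varphi$ and $\psi$ induce on the finite sets of components are bijections.

For a component $X$ of $A$, following its cycle under the permutation $fg$ gives
$$X\preceq g(X)\preceq fg(X)\preceq\dots\preceq X .$$
By the indecomposable case, $X\cong g(X)$. Hence $A\cong B$. ∎

## References

* **[C]** P.-E. Caprace, *Conjugacy of 2-spherical subgroups of Coxeter groups and parallel walls*, Algebr. Geom. Topol. 6 (2006), 1987–2029.
* **[CRRRV]** L. Carbone, K. N. Raghavan, B. Ransingh, K. Roy, S. Viswanath, *π-systems of symmetrizable Kac–Moody algebras*, arXiv:1902.06413.
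* **[D]** E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.
* **[FRT]** A. Felikson, A. Retakh, P. Tumarkin, *Regular subalgebras of affine Kac–Moody algebras*, arXiv:0807.3986.
* **[FT]** A. Felikson, P. Tumarkin, *Hyperbolic subalgebras of hyperbolic Kac–Moody algebras*, arXiv:1012.1046.
* **[HC]** I. Habib, Chaithra P, *π-systems and the embedding problem for rank 2 Kac–Moody Lie algebras*, arXiv:2403.01285.
* **[K]** V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
* **[N]** S. Naito, *On regular subalgebras of Kac–Moody algebras and their associated invariant forms: symmetrizable case*, J. Math. Soc. Japan 44 (1992).
* **[O]** T. Oshima, *A classification of subsystems of a root system*, arXiv:math/0611904.
* **[RRV]** K. N. Raghavan, K. Roy, S. Viswanath, *On π-systems of symmetrizable Kac–Moody algebras*, arXiv:2605.00469.
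* **[RV]** K. Roy, R. Venkatesh, *Maximal closed subroot systems of real affine root systems*, arXiv:1707.07981.
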